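\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\wid}{wd}

\begin{document}

\title[Exchange and activities]{Exchange and Activities in Delta-matroids, Jump Systems and Products of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Morse's activities expansion for delta-matroids to sets of vertices in a product of graphs, and we show that it holds for every order exactly when the set satisfies an exchange axiom. This unifies the known expansions for delta-matroids, multimatroids and polymatroids, and gives one for every jump system. We also prove a converse to Tutte's order-independence theorem: a connected set system whose weighted activities sum is independent of the order is a delta-matroid. Finally, we answer a question of Morse by giving a feasible-set expansion of the three-variable Bollob\'as--Riordan polynomial of any delta-matroid.
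\end{abstract}

\maketitle

\section{Introduction}

Delta-matroids are the set systems that stand to embedded graphs as matroids stand to abstract graphs \cite{Bou89,CMNR}, and much of the theory of the Tutte polynomial extends to them. In particular, Morse \cite{Mor} generalized the activities expansion of Tutte \cite{Tut} and Crapo \cite{Cra} to a transition polynomial of Brijder and Hoogeboom \cite{BH}. She proved that, for a delta-matroid $D=(E,\F)$ and any total order on $E$,
\begin{equation}\label{eq:morse}
Q_{(w,x,0)}(D;t)=\sum_{F\in\F}w^{|E|-|F|}x^{|F|}(1+wt/x)^{i(F)}(1+xt/w)^{j(F)},
\end{equation}
where $i(F)$ and $j(F)$ count the active orientable elements inside and outside $F$. Merino, Moffatt and Noble \cite{MMN} have since extended \eqref{eq:morse} to multimatroids. Larson \cite{Lar} used it to expand the $U$-polynomial, and P\'ah\'an and T\'othm\'er\'esz \cite{PT} found a ribbon-graph variant that uses a basepoint in place of an order. In another direction, Bernardi, K\'alm\'an and Postnikov \cite{BKP} proved an activities expansion for polymatroids. Neither the multimatroid theorem nor the polymatroid theorem contains the other. Neither covers jump systems \cite{BC}, which generalize both delta-matroids and polymatroids.

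Each of these two theorems, like \eqref{eq:morse}, expands a generating function for the distance to a set $J$ of vertices in a product of graphs. For an arbitrary such set we define an activity $\alpha_e(b)$ for each $b\in J$ and each coordinate $e$. Like Tutte's activities it is local, depending only on the order and on the points of $J$ within distance two of $b$. Our main result determines exactly when these activities give an expansion.

\begin{theorem*}
Let $J$ be a finite nonempty set of vertices in a Cartesian product $X$ of connected, locally finite graphs $X_e$, $e\in E$. Then
\[
\sum_{a\in X}\Big(\prod_{e\in E}w_{e,a_e}\Big)t^{d(a,J)}=\sum_{b\in J}\prod_{e\in E}\alpha_e(b)
\]
for every total order on $E$ if and only if $J$ satisfies the exchange axiom of Definition~\ref{def:exchange}. In $\{0,1\}^E$ these sets are precisely the delta-matroids, and in $\Z^E$ they are precisely the jump systems. In products of complete graphs they include the nondegenerate multimatroids.
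\end{theorem*}

For set systems we prove a stronger converse, which does not refer to the left side at all. The right side is independent of the order if and only if every component of the set system, under exchanges of at most two elements, is a delta-matroid (Theorem~\ref{thm:order}).

Section~\ref{sec:app} contains applications. We obtain the expansion for jump systems, and we show that the full transition polynomial $Q_{(w,x,z)}$ has the expansion exactly for the vf-safe delta-matroids. We then answer the question in \cite[Section~6]{Mor} about the three-variable Bollob\'as--Riordan polynomial. In our expansion each feasible set contributes a monomial times a product of binomials, whereas the quasi-tree expansions of \cite{CKS,VT} contain Tutte polynomials of auxiliary graphs. We also extend Butler's expansion of the Krushkal polynomial \cite{But} to all delta-matroids, and show that no choice of intervals removes its Tutte factors.

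\section{Preliminaries}

\subsection{Delta-matroids}
A \emph{set system} is a pair $D=(E,\F)$, where $E$ is finite and $\F$ is a nonempty family of subsets of $E$, called \emph{feasible}. It is a \emph{delta-matroid} \cite{Bou87} if for all $F,G\in\F$ and $e\in F\sd G$ there is $f\in F\sd G$, possibly equal to $e$, with $F\sd\{e,f\}\in\F$.

The \emph{twist} $D*A$ has feasible sets $F\sd A$, and the \emph{dual} is $D^*=D*E$. \emph{Deleting} $e$ keeps the feasible sets that avoid $e$. If there are none, then $e$ is a \emph{coloop}, and deleting it removes it from every feasible set. In a delta-matroid deletions commute, and $D|A$ is the result of deleting $E\setminus A$. The smallest feasible sets of a delta-matroid are the bases of a matroid $D_{\min}$. The \emph{width} $\wid(D)$ is the difference between the largest and smallest sizes of a feasible set. See \cite{CMNR} for these facts.

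\begin{definition}\label{def:active}
Let $D$ be a set system with $E$ totally ordered. An element $e$ is \emph{active} for $F\in\F$ if $F\sd\{e,f\}\notin\F$ for all $f\le e$. We write $\In_D(F)$ and $\Ex_D(F)$ for the sets of active elements inside and outside $F$.
\end{definition}

These are the elements called active and orientable in \cite{Mor}. For the bases of a matroid they are Tutte's active elements.

\subsection{Systems in products of graphs}
For $e\in E$ let $X_e$ be a connected, locally finite graph, identified with its vertex set. Give $X=\prod_eX_e$ the metric $d(a,b)=\sum_ed(a_e,b_e)$. Put $a\sd b=\{e:a_e\ne b_e\}$. We write $a[e\to v]$ for $a$ with its $e$-coordinate replaced by $v$, and $a_{-e}$ for $a$ with that coordinate removed. For $u\in X_e$ and a finite nonempty $S\subseteq X_e$, let $N(u,S)$ be the set of vertices of $S$ nearest to $u$.

A \emph{system} is a finite nonempty set $J\subseteq X$. Let $\pi_e(J)=\{b_e:b\in J\}$. For $v\in\pi_e(J)$ we have the \emph{minor}
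\[
J/(e,v)=\{b_{-e}:b\in J,\ b_e=v\}.
\]

\begin{definition}
Take indeterminates $t$ and $w_{e,u}$ for $e\in E$ and $u\in X_e$, and put $\bw_a=\prod_ew_{e,a_e}$. The \emph{transition polynomial} of $J$ is
\[
Q(J;\bw,t)=\sum_{a\in X}\bw_a\,t^{d(a,J)}.
\]
When $X$ is infinite, this is a formal power series in $t$.
\end{definition}

A set system is a system in $\{0,1\}^E$, each factor being an edge. Setting $w_{e,0}=w$ and $w_{e,1}=x$ gives $Q_{(w,x,0)}(D;t)$.

\subsection{Jump systems and multimatroids}
Regard $\Z$ as an infinite path, and let $\chi_e$ be the unit vectors of $\Z^E$. A \emph{step from $b$ toward $c$} is a vector $s=\pm\chi_e$ with $d(b+s,c)<d(b,c)$. A system $J\subseteq\Z^E$ is a \emph{jump system} \cite{BC} if, for all $b,c\in J$ and every step $s$ from $b$ toward $c$, either $b+s\in J$ or $b+s+s'\in J$ for some step $s'$ from $b+s$ toward $c$. Examples are delta-matroids, the sets of bases of integer polymatroids, and the set of degree sequences of the spanning subgraphs of a graph.

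A \emph{nondegenerate multimatroid} \cite{Bou97} consists of disjoint finite classes $X_e$ of size at least two and a rank function $r$ on their partial transversals, subject to two axioms. First, $r$ restricts to a matroid rank function on each transversal. Second,
\begin{equation}\label{eq:R2}
r(S\cup u)+r(S\cup v)\ge 2r(S)+1
\end{equation}
whenever $u\ne v$ lie in a class disjoint from $S$. By \eqref{eq:R2}, every independent partial transversal extends to an independent transversal, called a \emph{basis}. Regard each $X_e$ as a complete graph, and let $J$ be the set of bases. The nullity of a transversal $a$ is then $d(a,J)$, so $Q(J;\bw,t)$ is the weighted transition polynomial of \cite{BH,MMN}.

\section{Exchange systems and activities}

\begin{definition}\label{def:exchange}
A system $J$ is an \emph{exchange system} if the following holds. Let $b,c\in J$, let $e\in b\sd c$, and let $u\in X_e$ satisfy $d(u,c_e)\le d(u,b_e)$. Then there is $b'\in J$ with $d(b,b')\le2$ and $b\sd b'\subseteq b\sd c$ such that
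\[
d(u,b'_e)<d(u,b_e)\qquad\text{or}\qquad b'=b[e\to c_e].
\]
\end{definition}

Since $b\sd b'\subseteq b\sd c$, minors of exchange systems are exchange systems. We first identify the exchange systems in the familiar settings.

A \emph{line} is a set of the form $\{b[e\to v]:v\in X_e\}$. In a product of complete graphs, call $J$ \emph{full} if every line that meets $J$ has at most one point outside $J$.

\begin{prop}\label{prop:full}
A full system $J$ is an exchange system if and only if for all $b,c\in J$ and $e\in b\sd c$ there is $f\in b\sd c$, possibly equal to $e$, with $b[e\to c_e][f\to c_f]\in J$. In particular, a set system is an exchange system if and only if it is a delta-matroid, and the bases of a nondegenerate multimatroid form an exchange system.
\end{prop}

\begin{proof}
Suppose the stated condition holds. It gives the axiom when $u=c_e$. Otherwise $u\notin\{b_e,c_e\}$, and fullness puts $b[e\to u]$ or $b[e\to c_e]$ in $J$.

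Conversely, the axiom with $u=c_e$ gives $b'$ with $b'_e=c_e$. If $b[e\to c_e]\notin J$, then $b'$ differs from $b[e\to c_e]$ in a single coordinate $f\in b\sd c$. The line through these two points can omit no second point, so $b[e\to c_e][f\to c_f]\in J$.

Set systems are always full, and the bases of a multimatroid are full by \eqref{eq:R2}. Let $b,c$ be bases, and suppose that $T=b[e\to c_e]$ is not a basis. Then $T$ has rank $|E|-1$. Its independent subset $T\cap c$ therefore extends to an independent set $T\setminus b_f$, where $f\in(b\sd c)\setminus e$. By \eqref{eq:R2}, $T[f\to c_f]$ is a basis.
\end{proof}

There are other exchange systems in products of complete graphs. One is $\{a\in(\Z/q\Z)^E:\sum_ea_e=0\}$, which is not full when $q\ge3$.

The jump system case takes more work, because Definition~\ref{def:exchange} does not ask the second step to be toward $c$.

\begin{theorem}\label{thm:jump}
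A system $J\subseteq\Z^E$ is an exchange system if and only if it is a jump system.
\end{theorem}

\begin{proof}
Let $J$ be a jump system and take $b,c,e,u$ as in Definition~\ref{def:exchange}, say with $b_e<c_e$. Then $2u\ge b_e+c_e$, so $u>b_e$. The step $\chi_e$ leads to $b'\in J$ with $d(b,b')\le2$, $b\sd b'\subseteq b\sd c$ and $b_e<b'_e\le c_e$. Now $b'_e$ is nearer to $u$ than $b_e$ is, unless $b'_e=b_e+2$ and $u=b_e+1$. In that case $c_e=b_e+2$ and $b'=b[e\to c_e]$.

Conversely, let $J$ be an exchange system. Taking $u=c_e$ gives:
\begin{quote}
(W) If $b,c\in J$ and $e\in b\sd c$, there is $b'\in J$ with $d(b,b')\le2$ and $b\sd b'\subseteq b\sd c$, such that $b'_e\neq b_e$ and $b'_e$ lies weakly between $b_e$ and $c_e$.
\end{quote}
We verify the jump system axiom for $b,c,s$ by induction on $|E|$. After translating and reflecting, $b=0$, $c\ge0$ and $s=\chi_e$. Let $S$ be the support of $c$. By (W) we are done unless $\chi_e-\chi_f\in J$ for some $f\in S\setminus e$, so assume this.

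Let $\mathcal C$ be the set of points $c'\in J$ with $c'\ge0$, $c'_e\ge1$ and support in $S$. We claim that either we are done or some $c'\in\mathcal C$ has $c'_e=1$. This is clear if $c_e=1$, so let $c_e\ge2$. Take $c'\in\mathcal C$ lexicographically least, with $e$ as the least significant coordinate. If $c'$ has support $\{e\}$, then (W) for $0,c',e$ puts $\chi_e$ or $2\chi_e$ in $J$, and we are done. Otherwise let $g\ne e$ be the most significant element of its support, and apply (W) to $c',0,g$. The resulting point $c''$ has $0\le c''_g<c'_g$. At most one other coordinate has changed; it lies in the support of $c'$ and has changed by one. So $c''\ge0$ has support in $S$ and precedes $c'$. By minimality $c''_e=0$, whence $c'_e=1$. This proves the claim.

By induction $J/(e,1)$ is a jump system. It contains $-\chi_f$ and $c'_{-e}$, and $\chi_f$ is a step from the first toward the second. Hence $\chi_e\in J$, or $\chi_e+\chi_g\in J$ for some $g\in S\setminus e$, as required.
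\end{proof}

\subsection{Activities}
Following Gordon and McMahon \cite{GM} and Courtiel \cite{Cou}, we allow the order to be produced by a decision tree. An \emph{adaptive order} for $J$ consists of an element $e\in E$ and an adaptive order for each minor $J/(e,v)$; when $E=\emptyset$ there is nothing to choose. It gives each $b\in J$ a total order $<_b$ on $E$. The greatest element is $e$, and the others are ordered as they are for $b_{-e}$ in $J/(e,b_e)$. A total order on $E$ is a special case.

\begin{definition}\label{def:alpha}
For $b\in J$ and $e\in E$, let
\[
L_e(b)=\{c_e: c\in J,\ d(b,c)\le2,\ c_f=b_f\text{ for all }f>_be\}.
\]
For $u\in X_e$, put $\theta_e(b,u)=1/|N(u,L_e(b))|$ if $b_e\in N(u,L_e(b))$, and $\theta_e(b,u)=0$ otherwise. The \emph{activity} of $e$ at $b$ is
\[
\alpha_e(b)=\sum_{u\in X_e}\theta_e(b,u)\,w_{e,u}\,t^{d(u,b_e)}.
\]
\end{definition}

Thus $b_e$ competes for the vertices of $X_e$ with the values reachable by a short exchange that fixes all greater coordinates, and ties are shared equally. The sharing is modeled on the weights used in \cite{MMN}.

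In a set system, $L_e(F)$ is a single vertex exactly when $e$ is active for $F$. So $\alpha_e(F)$ equals $w_{e,1}+tw_{e,0}$ for $e\in\In_D(F)$, and $w_{e,0}+tw_{e,1}$ for $e\in\Ex_D(F)$. For an inactive $e$ it is $w_{e,1}$ or $w_{e,0}$, according as $e$ does or does not lie in $F$.

\section{Activities expansion of the transition polynomial}

We compare the activities with a nonlocal version that makes sense for every system. Define $P_e(b)$ as we defined $L_e(b)$, but without the condition $d(b,c)\le2$. Define $\hat\theta_e(b,u)$ as we defined $\theta_e(b,u)$, with $P_e(b)$ in place of $L_e(b)$. Put
\[
p(a,b)=\prod_{e\in E}\hat\theta_e(b,a_e).
\]

Given $a\in X$, the \emph{greedy procedure} takes the greatest element $e$, chooses $v$ uniformly at random from $N(a_e,\pi_e(J))$, and continues with $a_{-e}$ in $J/(e,v)$. The chosen values form a point of $J$. For set systems there are no ties, and this is Dawson's construction \cite{Daw}.

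\begin{lemma}\label{lem:greedy}
For any system and adaptive order, $\theta_e(b,u)\ge\hat\theta_e(b,u)$. The greedy procedure for $a$ returns $b$ with probability $p(a,b)$, so $\sum_{b\in J}p(a,b)=1$.
\end{lemma}

\begin{proof}
We have $b_e\in L_e(b)\subseteq P_e(b)$. So if $b_e\in N(u,P_e(b))$, then $b_e\in N(u,L_e(b))\subseteq N(u,P_e(b))$, which gives the inequality. When the procedure reaches $e$ on its way to $b$, the available values are those in $P_e(b)$. It therefore chooses $b_e$ with probability $\hat\theta_e(b,a_e)$.
\end{proof}

The exchange axiom has two consequences. It makes the greedy choices locally recognizable, and it makes them optimal.

\begin{lemma}\label{lem:local}
In an exchange system, $\theta_e(b,u)=\hat\theta_e(b,u)$ for all $b,e,u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:greedy} we may assume that $b_e\in N(u,L_e(b))$. Suppose $c\in J$ agrees with $b$ on all $f>_be$, that $c_e\ne b_e$, and that $d(u,c_e)\le d(u,b_e)$. The point $b'$ given by the axiom also agrees with $b$ on all $f>_be$, so $b'_e\in L_e(b)$. Then $b'_e$ cannot be nearer to $u$ than $b_e$ is, so $b'_e=c_e$. Thus $L_e(b)$ contains every vertex of $P_e(b)$ that is at least as near to $u$ as $b_e$. It follows that $N(u,P_e(b))=N(u,L_e(b))$.
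\end{proof}

The next lemma plays the part of deletion and contraction. For jump systems, arguments of this kind go back to \cite{BC,Lov}.

\begin{lemma}\label{lem:rec}
Let $J$ be an exchange system, $a\in X$, $e\in E$ and $v\in N(a_e,\pi_e(J))$. Then
\begin{equation}\label{eq:rec}
d(a,J)=d(a_e,v)+d\big(a_{-e},J/(e,v)\big).
\end{equation}
Consequently, the greedy procedure always returns a point of $J$ nearest to $a$. Moreover, if some point of $J$ agrees with $a$ on a set $U\subseteq E$, then so does some nearest point.
\end{lemma}

\begin{proof}
We must find a nearest point with $e$-coordinate $v$. Among the points of $J$ nearest to $a$, choose $b$ minimizing $d(a_e,b_e)$. If $b_e\ne v$, take $c\in J$ with $c_e=v$ and apply the axiom with $u=a_e$. Suppose that $d(a_e,b'_e)<d(a_e,b_e)$. Then $d(b_{-e},b'_{-e})\le1$, so $d(a,b')\le d(a,b)$, contrary to the choice of $b$. Hence $b'=b[e\to v]$, and this point is at least as near to $a$ as $b$ is.

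Since minors are exchange systems, both consequences follow by iterating \eqref{eq:rec}. For the second, take the elements $e\in U$ in turn with $v=a_e$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For a system $J\subseteq X$, consider the identity
\begin{equation}\label{eq:main}
Q(J;\bw,t)=\sum_{b\in J}\prod_{e\in E}\alpha_e(b).
\end{equation}
The following are equivalent.
\begin{enumerate}
\item $J$ is an exchange system.
\item Identity \eqref{eq:main} holds for every adaptive order.
\item Identity \eqref{eq:main} holds for every total order.
\end{enumerate}
If $X$ is finite, they are also equivalent to:
\begin{enumerate}
\item[(4)] Identity \eqref{eq:main} holds for every total order after setting all $w_{e,u}=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Comparing coefficients of $\bw_a$ shows that \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:coef}
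t^{d(a,J)}=\sum_{b\in J}t^{d(a,b)}\prod_{e\in E}\theta_e(b,a_e)\qquad\text{for all }a\in X.
\end{equation}
Assume (1). The product in \eqref{eq:coef} is $p(a,b)$ by Lemma~\ref{lem:local}, and it vanishes unless $d(a,b)=d(a,J)$ by Lemma~\ref{lem:rec}. So Lemma~\ref{lem:greedy} gives (2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate.

Assume (3) and fix a total order. Setting $t=1$ in \eqref{eq:coef} and using Lemma~\ref{lem:greedy}, we find that
\begin{equation}\label{eq:A}
\prod_e\theta_e(b,a_e)=p(a,b)\quad\text{for all }a\in X,\ b\in J.
\end{equation}
Differentiating at $t=1$ then gives $\sum_bp(a,b)d(a,b)=d(a,J)$. Hence
\begin{equation}\label{eq:B}
d(a,b)=d(a,J)\quad\text{whenever }p(a,b)>0.
\end{equation}
Under (4), the same two steps applied to the sum of \eqref{eq:coef} over $a$ give the same conclusions.

It remains to deduce (1). Take $b,c,e,u$ as in Definition~\ref{def:exchange}. Order $E$ so that the elements greater than $e$ are exactly those outside $b\sd c$, and let $a=b[e\to u]$. For $f\ne e$ we have $\theta_f(b,a_f)=\hat\theta_f(b,a_f)=1$. So \eqref{eq:A} says that $\theta_e(b,u)=\hat\theta_e(b,u)=p(a,b)$.

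If this number is zero, some vertex of $L_e(b)$ is nearer to $u$ than $b_e$ is. The point of $J$ that witnesses this vertex is the required $b'$.

Suppose it is positive. Then $b_e\in N(u,P_e(b))$, and the sets $N(u,L_e(b))\subseteq N(u,P_e(b))$ have the same size. Since $c_e\in P_e(b)$ and $d(u,c_e)\le d(u,b_e)$, the vertex $c_e$ lies in both sets. In particular $d(b_e,c_e)\le2$ and $d(u,c_e)=d(u,b_e)$. The greedy procedure for $a$ chooses $b_f$ at each $f>e$, and it may then choose $c_e$. So there is $b'\in J$ with $b'_e=c_e$ and $p(a,b')>0$. Applying \eqref{eq:B} to $b'$ and to $b$ gives
\[
d(a,b')=d(a,b)=d(u,b_e)=d(a_e,b'_e).
\]
Thus $b'$ agrees with $a$ outside $e$, that is, $b'=b[e\to c_e]$.
\end{proof}

For a delta-matroid, \eqref{eq:main} specializes to \eqref{eq:morse}. Its coefficient form \eqref{eq:coef} is the following partition, due to Crapo for matroids and to \cite{Mor,MMN} in general.

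\begin{cor}\label{cor:intervals}
For a delta-matroid $D$, the intervals $[F\setminus\In_D(F),\,F\cup\Ex_D(F)]$ with $F\in\F$ partition $2^E$. If $A$ lies in the interval of $F$, then $d(A,D)=|A\sd F|$.
\end{cor}

\section{Independence of the order}

Tutte's sum is independent of the order, and this statement makes no reference to a distance or a rank function. We now show that for set systems it already forces the exchange axiom.

The \emph{exchange graph} of $D=(E,\F)$ has vertex set $\F$, with distinct $F$ and $G$ adjacent when $|F\sd G|\le2$. Call $D$ \emph{connected} if this graph is connected, as it is for every delta-matroid. (This differs from the notion of connectivity used in \cite{Mor}.) For a total order $<$, write $\Phi_<(D)=\sum_{F\in\F}\prod_e\alpha_e(F)$.

\begin{theorem}\label{thm:order}
For a set system $D$, the polynomial $\Phi_<(D)$ is independent of $<$ if and only if every component of the exchange graph is a delta-matroid. In particular, a connected set system is a delta-matroid if and only if $\Phi_<(D)$ is independent of $<$.
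\end{theorem}

In the next two lemmas we assume that $\Phi_<(D)$ is independent of $<$. Twisting only permutes the variables, so it preserves this assumption.

For $A\notin\F$, let $\Gamma_A$ be the simple graph on $E$ in which $ef$ is an edge when $A\sd\{e,f\}\in\F$. Call a vertex $e$ \emph{marked} if $A\sd\{e\}\in\F$.

\begin{lemma}\label{lem:gamma}
Let $ef$ be an edge of $\Gamma_A$ with unmarked ends, and let $W$ be its component. Then $W$ has no marked vertex, and every vertex of $W$ is adjacent to $e$ or to $f$.
\end{lemma}

\begin{proof}
Let $gh$ be an edge of $\Gamma_A$. By Definition~\ref{def:active}, $g$ is active for $A\sd\{g,h\}$ exactly when $h$ is unmarked and $g$ is the least neighbor of $h$. Call an edge \emph{good} if both ends are unmarked and each is the least neighbor of the other. The coefficient of $\bw_At^2$ in $\Phi_<(D)$ is then the number of good edges. We can reorder $W$ without changing the order on the other components, so the number $m$ of good edges in $W$ is independent of the order. Putting $e$ and $f$ first shows that $m\ge1$.

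Let $v\in W$. Order $W$ so that $v$ is least and every other vertex has a smaller neighbor. The smaller end of a good edge has no smaller neighbor, so it must be $v$. Hence $m=1$ and $v$ is unmarked.

Finally, suppose that $g\in W$ is adjacent to neither $e$ nor $f$, and let $h$ be a neighbor of $g$. In an order beginning $g<e<f<h$, both $ef$ and $gh$ are good. This contradicts $m=1$.
\end{proof}

\begin{lemma}\label{lem:locex}
If $F,H,G$ is a path in the exchange graph and $e\in F\sd G$, then $F\sd\{e,f\}\in\F$ for some $f\in F\sd G$.
\end{lemma}

\begin{proof}
Twist so that $F=\emptyset$. The claim is trivial if $|G|\le2$. Otherwise $|G|\in\{3,4\}$ and $\emptyset\ne H\subsetneq G$. Suppose the claim fails, so that $e\notin H$. We name the elements of $G$ by digits, with $e=3$, and omit braces.

Let $G=123$. The sets $3,13,23$ are infeasible. If the set $1$ is feasible, then in $\Gamma_{3}$ the edge $12$ has unmarked ends, while $1$ is adjacent to the marked vertex $3$. This contradicts Lemma~\ref{lem:gamma}. So the set $1$ is infeasible, as is $2$ by symmetry, and $H=12$. Now in $\Gamma_{13}$ the edge $13$ has unmarked ends, while $3$ is adjacent to the marked vertex $2$. This is again a contradiction.

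Let $G=1234$, with $H=12$. The sets $3,13,23,34$ are infeasible. The graph $\Gamma_{13}$ contains the path $1,3,2,4$. The vertex $1$ is unmarked and is adjacent to neither $2$ nor $4$. By Lemma~\ref{lem:gamma} for the edge $24$, one of $2$ and $4$ is marked, so $123$ or $134$ is feasible. By the same lemma for the edge $13$, the vertex $3$ is marked, so the set $1$ is feasible. Apply the previous case to the path $\emptyset,1,123$ or $\emptyset,1,134$. It shows that one of $3,13,23,34$ is feasible, a contradiction.
\end{proof}

We pass from local to global exchange by a confluence argument in the manner of Newman \cite{New}.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The active elements for $F$ depend only on its component. So if the components are delta-matroids, then $\Phi_<(D)$ is the sum of their transition polynomials.

Conversely, assume that $\Phi_<(D)$ is independent of $<$, and let $\mathcal C$ be a component. Fix $A\subseteq E$ and a total order on $E$. Order the subsets of $E$ lexicographically by putting $Y\prec Y'$ when $\max(Y\sd Y')\in A\sd Y'$. We claim that every member of $\mathcal C$ except the least has a smaller neighbor.

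Suppose some member is a counterexample. Join it to the least member by a path whose greatest vertex $H$ is as small as possible. Then $H$ is not an end of the path, so it has two neighbors $F,G\prec H$ on the path. We obtain a contradiction by joining $G$ to $F$ through vertices smaller than $H$.

This is trivial if $|F\sd G|\le2$. Otherwise $S=F\sd G$ is the disjoint union of $H\sd F$ and $H\sd G$. Let $e=\max S$; by symmetry we may assume that $e\in H\sd F$. Since $F\prec H$, every set $Y$ with $Y\sd F\subseteq S\setminus e$ satisfies $Y\prec H$. Lemma~\ref{lem:locex} gives $G'=G\sd\{e,f\}\in\F$ with $f\in S$, and $G'\sd F=S\setminus\{e,f\}$. If this set has at most two elements, we use $G,G',F$. Otherwise $|S|=4$ and $f=e$. Lemma~\ref{lem:locex} for the path $H,G,G'$ then gives $H'=H\sd\{e,g\}\in\F$ with $g\in(H\sd G)\cup e$. Here $H'\sd G'\subseteq H\sd G$, and $H'\sd F$ is a subset of $S\setminus e$ with at most two elements. So we use $G,G',H',F$. This proves the claim.

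Now let $F,G\in\mathcal C$ and $e\in F\sd G$ be arbitrary. Take $A=F\sd\{e\}$, and order $E$ so that the elements greater than $e$ are exactly those outside $F\sd G$. Then $G\prec F$, so $F$ has a neighbor $F'\prec F$. This means that $\max(F\sd F')=e$, so $F'=F\sd\{e,f\}$ for some $f\in F\sd G$.
\end{proof}

Two natural strengthenings of Theorem~\ref{thm:order} are false. First, the weights cannot be dropped. The connected set system $\{\emptyset,12,1234\}$ is not a delta-matroid, yet in every order its three pairs $(|\In|,|\Ex|)$ are $(0,3)$, $(1,1)$ and $(3,0)$. Second, the theorem does not extend to $\Z^2$. The system $\{(0,0),(1,0),(1,2)\}$ is connected by moves of length at most two and is not a jump system. None of these moves changes both coordinates, so its activities do not depend on the order.

\section{The Tutte, transition and Bollob\'as--Riordan polynomials}\label{sec:app}

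\subsection{Jump systems and the polymatroid Tutte polynomial}
Let $J\subseteq\Z^E$ be a system, with $E$ totally ordered. Call $s=\pm\chi_e$ \emph{inactive} at $b\in J$ if $b+s\in J$, or if $b+s\pm\chi_f\in J$ for some $f<e$ and some sign. Otherwise call $s$ \emph{semi-active} if $b+2s\in J$, and \emph{active} if $b+2s\notin J$. Writing $\bz^a=\prod_ez_e^{a_e}$, put
\[
\beta(b,s)=0,\qquad \frac{t\bz^s}{2},\qquad \frac{t\bz^s}{1-t\bz^s}
\]
in these three cases respectively.

\begin{cor}\label{cor:jump}
The identity
\[
\sum_{a\in\Z^E}\bz^at^{d(a,J)}=\sum_{b\in J}\bz^b\prod_{e\in E}\big(1+\beta(b,\chi_e)+\beta(b,-\chi_e)\big)
\]
holds for every total order if and only if $J$ is a jump system.
\end{cor}

\begin{proof}
For $k\ge1$, the value $\theta_e(b,b_e\pm k)$ is $0$ if $\pm\chi_e$ is inactive and $1$ if it is active. If it is semi-active, the value is $1/2$ for $k=1$ and $0$ for $k\ge2$. So the identity is \eqref{eq:main} with $w_{e,u}=z_e^u$. The monomials $\bz^a$ are distinct, so it is equivalent to \eqref{eq:coef}. Now apply Theorems~\ref{thm:jump} and~\ref{thm:main}.
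\end{proof}

For example, let $J=\{(0,0),(1,1),(2,0)\}$, set $z_1=z_2=1$, and write $g=1/(1-t)$. The two orders give $2g(g+t/2)+g(2g-1)$ and $2g(2g-1)+(2g-1)$. Both equal $4g^2-1$.

The bases of a polymatroid have a common coordinate sum $\ell$, so no direction is semi-active. The directions $-\chi_e$ and $\chi_e$ are active when $e$ is internally and externally active, respectively, in the sense of \cite{BKP}. Set all $z_e=q$, and let $x=1/(1-t/q)$ and $y=1/(1-tq)$. Each factor on the right becomes $1$, $x$, $y$ or $x+y-1$, and the sum is $q^\ell$ times the polymatroid Tutte polynomial. This recovers the expansion of \cite{BKP}.

\subsection{The full transition polynomial}
In a multimatroid, $P_e(b)$ omits at most one vertex $u$ of $X_e$, by fullness. It omits $u$ exactly when $u$ is the least element of a circuit whose other elements lie in $b$. By Lemma~\ref{lem:local}, $\alpha_e(b)$ is then $w_{e,b_e}+tw_{e,u}/(|X_e|-1)$, and otherwise it is $w_{e,b_e}$. So \eqref{eq:main} is the expansion of \cite{MMN}.

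That expansion covers the full transition polynomial $Q_{(w,x,z)}$ of a vf-safe delta-matroid. We show that this hypothesis is necessary. The \emph{loop complement} $D+e$ has feasible sets $\F\sd\{F\cup e:e\notin F\in\F\}$. A set system is \emph{vf-safe} if it and all its images under sequences of twists and loop complements are delta-matroids. Let $\bar*e$ denote the operation $+e*e+e$. Brijder and Hoogeboom \cite{BH} define
\[
Q_{(w,x,z)}(D;t)=\sum_{A\sqcup B\sqcup C=E}w^{|A|}x^{|B|}z^{|C|}\,t^{d(\emptyset,\,D*B\bar*C)}.
\]

Let each $X_e$ be the complete graph on $\{0,1,\star\}$. Let $J(D)$ consist of the points $a$ for which the number of $F\in\F$ with $a^{-1}(1)\subseteq F\subseteq a^{-1}(\{1,\star\})$ is odd. Every line contains zero or two points of $J(D)$, so $J(D)$ is full. Its points in $\{0,1\}^E$ are the feasible sets of $D$. The operations $*e$, $+e$ and $\bar*e$ act on $J(D)$ by the transpositions $(0\,1)$, $(1\,\star)$ and $(0\,\star)$ of $X_e$.

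If $b\in J(D)$ is nearest to the origin and $b_e=\star$, then $b[e\to0]\notin J(D)$, and so $b[e\to1]\in J(D)$. Hence $d(\emptyset,D)=d(0,J(D))$. Applying this to $D*B\bar*C$ shows that $Q_{(w,x,z)}(D;t)$ is $Q(J(D);\bw,t)$ with the weights $w,x,z$ on $0,1,\star$.

\begin{cor}
The expansion \eqref{eq:main} of $Q_{(w,x,z)}(D;t)$ holds for every total order if and only if $D$ is vf-safe.
\end{cor}

\begin{proof}
The images of $D$ under twists and loop complements are the restrictions of $J(D)$ to the boxes with two values in each coordinate. By Proposition~\ref{prop:full}, they are all delta-matroids if and only if $J(D)$ is an exchange system. Apply Theorem~\ref{thm:main}, using condition (4) for the converse.
\end{proof}

A different choice of active elements would not repair the general case. Let $D$ be the delta-matroid of nonempty subsets of a $3$-element set. Then $J(D)$ consists of the nonzero points of $\{0,1\}^3\cup\{0,\star\}^3$, and $Q_{(1,1,1)}(D;t)=14+13t$. This is not a sum of powers of $1+t/2$.

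\subsection{The Bollob\'as--Riordan polynomial}
From now on $D$ is a delta-matroid with $E$ totally ordered, and $M=D_{\min}$ has rank function $r$. Put $k(A)=r(E)-r(A)$ and $d(A)=d(A,D)$. The three-variable Bollob\'as--Riordan polynomial \cite{BR,CMNR} is
\[
R(D;x,y,z)=\sum_{A\subseteq E}(x-1)^{k(A)}y^{|A|-r(A)}z^{\wid(D|A)}.
\]
The next lemma collects two known facts (see \cite{Bou89,CMNR}). Both follow quickly from Lemma~\ref{lem:rec}.

\begin{lemma}\label{lem:width}
Every feasible set spans $M$, and for every $A\subseteq E$,
\[
\wid(D|A)=|A|-r(E)+2k(A)-d(A).
\]
\end{lemma}

\begin{proof}
A feasible set $F$ agrees with $\emptyset$ on $E\setminus F$. By Lemma~\ref{lem:rec} so does some feasible set nearest to $\emptyset$, and this is a basis of $M$ contained in $F$.

Deleting $e$ means passing to the minor at the available value nearest to $0$. So \eqref{eq:rec} gives a constant $\kappa$ with $d(Y)=\kappa+d(Y,D|A)$ for all $Y\subseteq A$. Minimizing over $Y$ gives $\kappa=\min_{F\in\F}|F\setminus A|$, which is $k(A)$ by the first assertion. Taking $Y=\emptyset$ and $Y=A$, we see that the smallest and largest feasible sets of $D|A$ have sizes $r(E)-\kappa$ and $|A|-d(A)+\kappa$.
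\end{proof}

We assign activities in two stages. Corollary~\ref{cor:intervals} for $M$ partitions $2^E$ into the intervals
\[
\mathcal I_B=[B\setminus\In_M(B),\,B\cup\Ex_M(B)],
\]
one for each basis $B$. For $A\in\mathcal I_B$ the basis $B$ is nearest to $A$, so $k(A)=|B\setminus A|$. By Lemma~\ref{lem:width}, every feasible set in $\mathcal I_B$ contains $B$. These feasible sets give a delta-matroid
\[
D_B=\big(\Ex_M(B),\ \{G\subseteq\Ex_M(B):B\cup G\in\F\}\big),
\]
which is an iterated minor of $D$. For a feasible set $F\in\mathcal I_B$, put
\[
i_0(F)=|\In_M(B)|,\qquad i_1(F)=|\In_{D_B}(F\setminus B)|,\qquad j_1(F)=|\Ex_{D_B}(F\setminus B)|.
\]

\begin{theorem}\label{thm:BR}
For every delta-matroid $D$ and every total order on $E$,
\[
R(D;x,y,z)=\sum_{F\in\F}x^{i_0(F)}(yz)^{|F|-r(E)}\big(1+y^{-1}z^{-2}\big)^{i_1(F)}(1+y)^{j_1(F)}.
\]
\end{theorem}

\begin{proof}
Let $A\in\mathcal I_B$ and $Y=A\setminus B$. The feasible set $B$ agrees with $A$ outside $\In_M(B)\cup\Ex_M(B)$. By Lemma~\ref{lem:rec}, some feasible set nearest to $A$ lies in $\mathcal I_B$. Hence $d(A)=k(A)+d(Y,D_B)$. Also $|A|=r(E)-k(A)+|Y|$. Together with Lemma~\ref{lem:width}, these give
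\[
|A|-r(A)=|Y|,\qquad \wid(D|A)=|Y|-d(Y,D_B).
\]
The set $B\setminus A$ ranges over all subsets of $\In_M(B)$, independently of $Y$. So $\mathcal I_B$ contributes
\[
x^{|\In_M(B)|}\sum_{Y\subseteq\Ex_M(B)}(yz)^{|Y|}z^{-d(Y,D_B)}=x^{|\In_M(B)|}\,Q_{(1,yz,0)}(D_B;1/z)
\]
to $R(D;x,y,z)$. Expand the last factor by \eqref{eq:morse} and sum over $B$.
\end{proof}

For a matroid this is Tutte's expansion of $T(M;x,1+y)$. For a ribbon graph, the two stages correspond to the spanning-tree expansion of \cite{BR} and the one-vertex case of the quasi-tree expansion of \cite{CKS,VT}.

\subsection{The Krushkal polynomial}
Let $k^*$ be the function $k$ of the dual $D^*$. The Krushkal polynomial of a delta-matroid \cite{CMNR} is, up to normalization,
\[
\mathcal K(D)=\sum_{A\subseteq E}(x-1)^{k(A)}(y-1)^{k^*(E\setminus A)}\lambda^{\wid(D|A)}\mu^{\wid(D^*|(E\setminus A))}.
\]
For $F\in\F$, put $C_F=F\setminus\In_D(F)$ and $C'_F=(E\setminus F)\setminus\Ex_D(F)$, and define the matroids
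\[
M_F=(D_{\min}/C_F)|\In_D(F),\qquad M'_F=((D^*)_{\min}/C'_F)|\Ex_D(F).
\]
For ribbon graphs the following theorem is due to Butler \cite{But}, whose grouping of terms we follow.

\begin{theorem}\label{thm:K}
For every delta-matroid $D$ and every total order on $E$,
\[
\mathcal K(D)=\sum_{F\in\F}\lambda^{\wid(D|C_F)}\mu^{\wid(D^*|C'_F)}\,T(M_F;x,1+\lambda^2)\,T(M'_F;y,1+\mu^2).
\]
\end{theorem}

\begin{proof}
Let $A$ lie in the interval of $F$ from Corollary~\ref{cor:intervals}, and let $e\in\Ex_D(F)\setminus A$. Then $d(A\cup e)=d(A)+1$, so Lemma~\ref{lem:width} gives
\[
\wid(D|(A\cup e))-\wid(D|A)=2\big(k(A\cup e)-k(A)\big).
\]
The left side is nonnegative because deletion cannot increase width. The right side is nonpositive, so both vanish. Thus $k(A)$ and $\wid(D|A)$ depend only on $Z=A\cap\In_D(F)$.

Let $\rho$ be the rank function of $M_F$. Since $F$ spans $M$, Lemma~\ref{lem:width} applied to $C_F\cup Z$ and to $C_F$ gives
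\[
k(A)=\rho(\In_D(F))-\rho(Z),\qquad \wid(D|A)=\wid(D|C_F)+2(|Z|-\rho(Z)).
\]
Summing over $Z$ produces $\lambda^{\wid(D|C_F)}T(M_F;x,1+\lambda^2)$. The same argument for $E\setminus F$ in $D^*$ shows that the other two exponents depend only on $A\cap\Ex_D(F)$, and it produces the remaining factors.
\end{proof}

The proof of Theorem~\ref{thm:BR} partitions $2^E$ into $|\F|$ intervals, on each of which every exponent is an affine function of $A$. This is why its terms are products of binomials. The Krushkal polynomial admits no such partition in general.

\begin{prop}
Let $D$ be the delta-matroid on $\{1,2,3,4\}$ with feasible sets $1$, $2$, $123$ and $124$, a twist of $U_{1,4}$. There is no partition of $2^E$ into four intervals on each of which the exponents in $\mathcal K(D)$ are affine.
\end{prop}

\begin{proof}
Here $k(A)$ is the indicator of $A\cap\{1,2\}=\emptyset$, and $k^*(E\setminus A)$ is the indicator of $\{3,4\}\subseteq A$. So an interval on which both are affine has dimension at most two. By Lemma~\ref{lem:width}, $d$ is affine on each interval. Its slopes are $\pm1$ because all feasible sets have odd size. Each interval therefore contains at most one feasible set, and hence exactly one. It follows that $d\le2$ everywhere, but $d(\{3,4\})=3$.
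\end{proof}

\section{Conclusion}

Morse \cite{Mor} asked why recursions over minors should correspond to activities expansions. In products of graphs, Section~4 gives an answer in two parts. The recursion \eqref{eq:rec} makes the greedy procedure exact, and this yields an expansion with the nonlocal weights $\hat\theta$. Reading those weights from short exchanges is a further condition, which fails for $\{0,3\}\subseteq\Z$. The two properties hold together, for all orders, exactly in the exchange systems.

Some questions remain open. We do not have a structural description of the exchange systems in products of complete graphs that are not full. We also do not know whether Theorem~\ref{thm:order} extends from delta-matroids to multimatroids. Finally, it would be interesting to know whether the universal Tutte polynomial of \cite{BKP} has an analog for integral bisubmodular polyhedra based on Corollary~\ref{cor:jump}.

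\end{document}
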